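# Modular Queens on Boards with a Small Prime Factor

Claude

*Autonomous unpublished manuscript*

**Abstract.** How many nonattacking queens fit on the board $(\mathbb Z/n\mathbb Z)^d$? For queens that attack along hyperplanes, Nudelman conjectured that the trivial bound $n$ is attained only if $n$ has no prime factor below $2^d$. We show that, for large $n$, it is attained if and only if $n$ has no prime factor below $2d$. For queens that attack along lines, we determine for almost all $n$ the power of $n$ by which the optimum falls short of the trivial bound $n^{d-1}$. This disproves a conjecture of Williams.

## 1. Introduction

In [16], Pólya asks when $n$ nonattacking queens fit on an $n$ by $n$ board whose opposite sides are identified, and shows that they fit exactly when $\gcd(n,6)=1$. Monsky [13] later showed that $n-2$ queens always fit. The problem has two standard extensions to $(\mathbb Z/n\mathbb Z)^d$, both surveyed in [1]. A *line queen* attacks along the lines parallel to the nonzero vectors of $\{-1,0,1\}^d$. A *hyperplane queen* attacks along the hyperplanes orthogonal to these vectors.

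In [15], Nudelman proves that $n$ hyperplane queens can be placed if $n$ has no prime factor below $2^d$, and that they cannot be placed if $n$ has a prime factor below $2d$. He conjectures that the first condition is the correct one. Such a placement amounts to $d$ permutations of $\mathbb Z/n\mathbb Z$ all of whose nontrivial $\{-1,0,1\}$-combinations are permutations, an object studied earlier by Chandra [5].

For line queens, Halberstam, Lee, and Schildkraut [8] recently proved that $n^{d-1}$ queens can be placed exactly when $n$ has no prime factor below $2^d$. They list as open both the hyperplane problem and the problem of how many line queens fit on the remaining boards. In this article, we address these two problems.

Let $H_d(n)$ and $Q_d(n)$ be the largest numbers of nonattacking hyperplane queens and line queens on $(\mathbb Z/n\mathbb Z)^d$. Precise definitions appear in Section 2. Trivially, $H_d(n)\le n$ and $Q_d(n)\le n^{d-1}$. We assume $d\ge2$ throughout.

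**Question 1.1.** For which $n$ is $H_d(n)=n$? How large is $n^{d-1}-Q_d(n)$ when it is not zero?

### 1.1. Introductory results

We start with a relaxation of the hyperplane problem, in which a cell may hold a negative number of queens.

**Proposition 1.2** (Signed placements). *If $n$ has no prime factor below $2d$, then some function $(\mathbb Z/n\mathbb Z)^d\to\mathbb Z$ has sum $1$ on every hyperplane of attack.*

For line queens, slicing the board gives a simple upper bound. For $n>1$, let $r(n)$ be the number of binary digits of the least prime factor $p$ of $n$, so that $2^{r(n)-1}\le p<2^{r(n)}$. By [8], we have $Q_d(n)<n^{d-1}$ exactly when $r(n)\le d$.

**Proposition 1.3** (Slicing bound). *If $r(n)\le d$, then $n^{d-1}-Q_d(n)\ge n^{d-r(n)}$.*

### 1.2. Main results

Our first main result answers the hyperplane question for all large boards.

**Theorem 1.4.** *For each $d$ there is an $n_0$ such that, for all $n\ge n_0$, we have $H_d(n)=n$ if and only if $n$ has no prime factor below $2d$.*

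Hence Nudelman's conjecture fails for every $d\ge3$. For instance, when $d=3$ and $n$ is large, the correct condition is $\gcd(n,30)=1$ rather than $\gcd(n,210)=1$. Some lower bound on $n$ is needed. If $n<2^d$, then any $d$ residues modulo $n$ have two equal subset sums, so any two hyperplane queens attack each other.

Our second main result shows that the slicing bound has the correct exponent for almost all $n$.

**Theorem 1.5.** *For each $d$ and each $\varepsilon>0$, there are a constant $C$ and a set $\mathcal E\subset\mathbb N$ of upper density at most $\varepsilon$ such that every $n\notin\mathcal E$ with $r(n)\le d$ satisfies*
$$n^{d-r(n)}\le n^{d-1}-Q_d(n)\le Cn^{d-r(n)}.$$

The best previous upper bound is $O_d(n^{d-2})$, which Williams [17] proved for all $n$. She conjectured that $n^{d-1}-Q_d(n)$ is always either zero or at least a constant multiple of $n^{d-2}$. Theorem 1.5 lowers the exponent when $\gcd(n,6)=1$, and so disproves this conjecture for every $d\ge3$. For $d=3$ it gives an analogue of Monsky's theorem: for most $n$ coprime to $6$, one can place $n^2-O(1)$ line queens. We have not been able to remove the exceptional set.

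## 2. Definitions, techniques, and organization

### 2.1. Definitions and notation

We treat both problems as matching problems.

- Let $k=(3^d-1)/2$. The *directions* $v_1,\dots,v_k$ are the vectors in $\{-1,0,1\}^d$ whose first nonzero coordinate is $1$. We write $[k]=\{1,\dots,k\}$.

- A *$k$-graph* has a finite vertex set divided into $k$ parts. Each edge $e$ has one vertex $e(i)$ in the $i$th part, for each $i$. Repeated edges are allowed.
  - A *chain* is an integer combination of edges. We identify a multiset with the sum of its members.
  - The *boundary* $\partial g$ of a chain $g$ assigns to each vertex the total coefficient of the edges containing it. Its restriction to the $i$th part is $\partial_i g$. A function on the vertices is *a boundary* if it equals $\partial g$ for some chain $g$.
  - A perfect matching is the same thing as a nonnegative chain whose boundary is the all-ones function $\mathbf 1$.

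- The $k$-graphs $\mathcal H_n$ and $\mathcal L_n$ both have edge set $(\mathbb Z/n\mathbb Z)^d$.
  - In $\mathcal H_n$, each part is a copy of $\mathbb Z/n\mathbb Z$, and the $i$th vertex of $x$ is $v_i\cdot x$. The largest size of a matching is $H_d(n)$.
  - In $\mathcal L_n$, the $i$th vertex of $x$ is the line $x+(\mathbb Z/n\mathbb Z)v_i$. The largest size of a matching is $Q_d(n)$.

- For an abelian group $A$, we write the elements of the group ring $\mathbb Z[A]$ as $\sum c_aX^a$. The *augmentation ideal* consists of those with $\sum c_a=0$. The *norm* of an integer combination is the sum of the absolute values of its coefficients.

Any two directions have a $2\times2$ minor equal to $\pm1$ or $\pm2$. Therefore, for odd $n$ and $i\ne j$,
$$x\mapsto(v_i\cdot x,\ v_j\cdot x)\ \text{ maps }(\mathbb Z/n\mathbb Z)^d\text{ onto }(\mathbb Z/n\mathbb Z)^2.\tag{2.1}$$
In that case each vertex of $\mathcal H_n$ lies in $n^{d-1}$ edges, and any two vertices from different parts lie in $n^{d-2}$ common edges.

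We use the following two known results on queens.

**Theorem 2.1** ([15, Theorem 11]). *If $n$ has a prime factor below $2d$, then $H_d(n)<n$.*

**Theorem 2.2** ([8, Theorem 1.1]). *If $n$ has a prime factor below $2^d$, then $Q_d(n)<n^{d-1}$.*

### 2.2. Signed placements and slices

Both introductory results have short proofs.

*Proof of Proposition 1.2.* We must show that $\mathbf 1$ is a boundary in $\mathcal H_n$. Suppose first that $n=p$ is prime, so that $p$ is odd and $2d-1\le p-1$. Regard $\partial_i$ as the ring homomorphism
$$\mathbb Z[\mathbb F_p^d]\to\mathbb Z[T]/(T^p-1),\qquad X^x\mapsto T^{v_i\cdot x}.$$

Fix $i$, and let $s$ be the first coordinate in which $v_i$ is nonzero. With $\mathbf e_1,\dots,\mathbf e_d$ the standard basis, let
$$B_i=\{\mathbf e_s\}\cup\big\{\mathbf e_t-c\,\mathbf e_s:\ t\ne s,\ c\in\{-1,0,1\}\setminus\{(v_i)_t\}\big\}.$$
This set has $2d-1$ elements, none of them orthogonal to $v_i$ modulo $p$. Every other direction $v_j$ is orthogonal to one of them. This is clear if $(v_j)_s=0$. Otherwise one of $\pm v_j$ has $s$th coordinate $1$ and differs from $v_i$ in some other coordinate $t$.

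Let $\zeta$ be a primitive $p$th root of unity. We have $p=\prod_{a=1}^{p-1}(1-\zeta^a)$, and these factors are associates in $\mathbb Z[\zeta]$. Since $|B_i|\le p-1$, there is an integer polynomial $h_i$ with $h_i(\zeta)\prod_{b\in B_i}(\zeta^{v_i\cdot b}-1)=-p$. Put
$$g_i=h_i(X^{\mathbf e_s})\prod_{b\in B_i}(X^b-1).$$
Then $\partial_jg_i=0$ for $j\neq i$. Also $\partial_ig_i=1+T+\dots+T^{p-1}-p$, since the two sides agree at $T=1$ and at $T=\zeta$. Thus $pX^0+\sum_ig_i$ has boundary $\mathbf 1$.

Now suppose that chains $g$ and $g'$ work for the moduli $a$ and $b$. Lift each $x\in(\mathbb Z/a\mathbb Z)^d$ to some $\tilde x\in(\mathbb Z/ab\mathbb Z)^d$. For fixed $x$, the image of $\sum_yg'(y)X^{\tilde x+ay}$ under $\partial_i$ is the indicator of the residue class $v_i\cdot x\pmod a$. Hence $\sum_{x,y}g(x)g'(y)X^{\tilde x+ay}$ works for the modulus $ab$. The result follows by induction on the number of prime factors. ∎

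*Proof of Proposition 1.3.* Let $r=r(n)\ge2$. Fixing the last $d-r$ coordinates divides the board into $n^{d-r}$ boards of dimension $r$. By Theorem 2.2, each holds at most $n^{r-1}-1$ queens. ∎

The remaining work consists mostly of turning signed placements into real ones. We use three techniques.

### 2.3. Exchanges

An edge has the same boundary as an alternating sum over the other corners of a suitable cube. Two rounds of such exchanges move all negative edges of a chain into general position. If these edges then belong to a matching, they can be cancelled against it. This is a version, for linear forms, of the splitting and elimination steps in Keevash's construction of designs [10].

### 2.4. Absorption

For Theorem 1.4, we set aside a small reserve of vertices, together with a matching that can absorb any subset of the reserve which is a boundary. We then cover almost everything else. This outline follows Delcourt and Postle [6] and Keevash [10]. The adjustment of degrees in Section 4.1 is a form of the regularity boosting of [7].

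Absorption was applied to two-dimensional toroidal queens by Bowtell and Keevash [3], and to complete mappings of groups by Müyesser and Pokrovskiy [14]. The point specific to our setting is that a boundary of small norm in $\mathcal H_n$ comes from a chain of small norm.

### 2.5. Cyclotomy

For Theorem 1.5, we combine translates of boundedly many local weight functions into a signed placement with few faulty lines. We then use a prime factor $P$ of $n$ to remove the signs. The matching against which we cancel is built from multiplicative cosets in $\mathbb F_P$. This device goes back to Wilson [18], and is combined with Weil's bound in, for example, [4].

### 2.6. Organization

Section 3 proves the exchange lemma on which both theorems rest. Section 4 proves Theorem 1.4 by absorption, and Section 5 proves Theorem 1.5 by cyclotomy. These two sections are independent of each other. Section 6 lists some open questions.

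## 3. Exchanges

Let $A$ be a finite abelian group with homomorphisms $\ell_i\colon A\to A_i$ for $i\in[k]$. Given a $k$-graph $\mathcal G$, define $\mathcal G[A]$ as follows. Its edges are the pairs $(e,z)$ with $e$ an edge of $\mathcal G$ and $z\in A$, and the $i$th vertex of $(e,z)$ is $(e(i),\ell_i(z))$. For example, $\mathcal H_n$ has this form with $\mathcal G$ a single edge. The ring $\mathbb Z[A]$ acts on chains by translating $z$.

Let $U\subset[k]$, let $t_j\in\ker\ell_j$ for $j\in U$, and let $h$ be a chain with $\partial_jh=0$ for all $j\notin U$. Then $\prod_{j\in U}(1-X^{t_j})h$ has zero boundary. Equivalently,
$$\partial h=\partial\sum_{\emptyset\ne T\subset U}(-1)^{|T|+1}X^{\sum_{j\in T}t_j}h.\tag{3.1}$$

**Example 3.1.** If only rows and columns are counted, a piece at $(0,0)$ may be exchanged for pieces at $(a,0)$ and $(0,b)$ and a negative piece at $(a,b)$. We are free to put the negative piece anywhere.

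A *scheme* is a finite set of *tokens* with the following data.

- Each token $\alpha$ has a sign $s_\alpha=\pm1$ and an edge $(e_\alpha,z_\alpha)$.
- For each negative token $\alpha$ and each $i\in[k]$, there is a specified positive token $\mu_i(\alpha)$, its *partner*, whose edge has the same $i$th vertex.

For a set $S$ of tokens, write $g_S=\sum_{\alpha\in S}s_\alpha(e_\alpha,z_\alpha)$. We call $S$ *closed* if each $\mu_i$ maps the negative tokens of $S$ injectively into $S$.

We attach *parameters* to a scheme. For each token $\alpha$ and each $i$ we take $t_{\alpha,i}\in\ker\ell_i$. For each negative token $\alpha$ and each $i\ne j$ we take $t_{\alpha,i,j}\in\ker\ell_j$. The parameters determine two kinds of signed edges, which we call *terms*.

1. Let $\alpha$ be a token and $\emptyset\ne T\subset[k]$, with $|T|\ge2$ if $\alpha$ is negative. The term $(\alpha,T)$ has sign $s_\alpha(-1)^{|T|+1}$ and edge
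$$\Big(e_\alpha,\ z_\alpha+\sum_{i\in T}t_{\alpha,i}\Big).$$

2. Let $\alpha$ be negative, $i\in[k]$, $\beta\in\{\alpha,\mu_i(\alpha)\}$, and $\emptyset\ne T\subset[k]\setminus\{i\}$. The term $(\alpha,i,\beta,T)$ has sign $s_\beta(-1)^{|T|+1}$ and edge
$$\Big(e_\beta,\ z_\beta+t_{\beta,i}+\sum_{j\in T}t_{\alpha,i,j}\Big).$$

The *$j$-support* of a term is the set of parameters occurring in it whose last index is not $j$. Here we regard parameters as formal symbols. The other parameters do not affect the $j$th vertex of the term.

**Lemma 3.2.** *Let $N$ be the multiset of edges of the negative terms of a scheme.*

*(a) For every choice of parameters and every closed set $S$, some nonnegative chain has boundary $\partial N+\partial g_S$.*

*(b) For each $j$, the $j$-supports of the negative terms are nonempty and pairwise distinct.*

*Proof.* (a) Apply (3.1) to each token $\alpha\in S$, with $U=[k]$ and the parameters $t_{\alpha,i}$. For each negative $\alpha\in S$ and each $i$, the resulting sum contains the pair of summands
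$$h=(e_\beta,z_\beta+t_{\beta,i})-(e_\alpha,z_\alpha+t_{\alpha,i}),\qquad\beta=\mu_i(\alpha).$$
These pairs are disjoint because $S$ is closed. Each satisfies $\partial_ih=0$, so we may apply (3.1) to it with $U=[k]\setminus\{i\}$ and the parameters $t_{\alpha,i,j}$. We obtain a sum $g'$ of distinct terms with $\partial g'=\partial g_S$. The chain $N+g'$ is nonnegative and has the required boundary.

(b) The negative terms of the first kind have either $\alpha$ positive and $|T|$ even, or $\alpha$ negative and $|T|\ge3$ odd. The $j$-support is nonempty and determines $\alpha$ and $T\setminus\{j\}$. Parity then determines $T$. Note that the $j$-support has at least two elements if $\alpha$ is negative.

The negative terms of the second kind have either $\beta=\alpha$ and $|T|$ odd, or $\beta=\mu_i(\alpha)$ and $|T|$ even. If $T=\{j\}$, the $j$-support is $\{t_{\alpha,i}\}$ with $\alpha$ negative. This determines the term, and it does not arise from the first kind.

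If $T\ne\{j\}$, the $j$-support contains a parameter with three indices, so it determines $\alpha$, $i$, and $T\setminus\{j\}$. When $j=i$, we know $T$, and its parity determines $\beta$. When $j\ne i$, the $j$-support contains $t_{\beta,i}$. This determines $\beta$, and parity then determines $T$. ∎

## 4. Absorption

In this section $n$ is odd and large, all vertices and edges belong to $\mathcal H_n$, and implied constants depend only on $d$. Theorem 1.4 follows from two lemmas.

**Lemma 4.1.** *There are $\varepsilon,c\in(0,\frac12]$, depending only on $d$, with the following property. If a vertex set $U$ has the same size $u\ge(1-\varepsilon)n$ in every part, then some matching inside $U$ covers all but at most $n^{1-c}$ vertices of $U$.*

**Lemma 4.2.** *Let $R$ be a nonempty set of at most $n/(\log n)^{k+3}$ vertices. There is a matching $N$ which avoids $R$, has $O(|R|(\log n)^{k+1})$ edges, and has the following property. Whenever $L\subset R$ and $\mathbf 1_L$ is a boundary, some matching covers exactly the vertices of $N$ and $L$.*

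*Proof of Theorem 1.4 assuming Lemmas 4.1 and 4.2.* Necessity is Theorem 2.1. So suppose that $n$ is large and has no prime factor below $2d$. Then $n$ is odd, and $\mathbf 1$ is a boundary by Proposition 1.2.

Let $\rho=n^{-c/(2k)}$, and put each vertex into $R$ independently with probability $\rho$. For a vertex $a$, let $D_a$ count the edges through $a$ whose other vertices all lie in $R$. Its mean is $\rho^{k-1}n^{d-1}$, and changing the status of one vertex changes it by at most $n^{d-2}$. The bounded differences inequality gives
$$\Pr\big[D_a<\tfrac12\rho^{k-1}n^{d-1}\big]\le\exp\big(-\rho^{2k-2}n/(2k)\big)\le\exp\big(-\sqrt n/(2k)\big).$$
We may therefore fix $R$ so that $D_a\ge\frac12n^{d-1-c/2}$ for all $a$, and so that $R$ has at most $2\rho n$ vertices in each part. Enlarge $R$ to have exactly $\lceil2\rho n\rceil$ vertices in each part.

Take $N$ from Lemma 4.2. The vertices outside $R$ and $N$ form a set $U$ to which Lemma 4.1 applies. Let $M_1$ be the resulting matching.

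We now cover the remaining vertices $a\in U$ one at a time, each by an edge whose other vertices are unused vertices of $R$. At most $kn^{1-c}$ vertices of $R$ are ever used. They block at most $kn^{d-1-c}<D_a$ edges through $a$, so the process succeeds. Call the resulting matching $M_2$.

Let $L\subset R$ be the set of vertices not yet covered. Then $\mathbf 1_L=\mathbf 1-\partial(N+M_1+M_2)$ is a boundary. By Lemma 4.2, we can replace $N$ by a matching that also covers $L$. This gives a perfect matching. ∎

### 4.1. Almost perfect matchings

We need the following consequence of a theorem of Molloy and Reed.

**Theorem 4.3** ([12, Theorem 2]). *For all $k$ and $\delta>0$ there is a $c'>0$ such that the following holds for large $\Delta$. If a $k$-uniform hypergraph has all degrees at most $\Delta$, and any two vertices lie in at most $\Delta^{1-\delta}$ common edges, then its edges can be partitioned into at most $(1+\Delta^{-c'})\Delta$ matchings.*

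*Proof of Lemma 4.1.* Let $E$ be the set of edges inside $U$. We first weight $E$ so that all degrees are equal, extending $\partial$ to real weights.

Let $F$ be the space of real functions on $U$ with sum zero on each part, extended by zero outside $U$. For $f\in F$, define
$$\omega_f(x)=\sum_{b\in x}f(b)\quad(x\in E),\qquad\Phi f=n^{1-d}\,\partial\omega_f.$$
Fix $a\in U$. By (2.1), the sum of $\sum_{b\in x}f(b)$ over *all* edges $x$ through $a$ is $n^{d-1}f(a)$. At most $k\varepsilon n^{d-1}$ of these edges lie outside $E$. Hence
$$\|\Phi f-f\|_\infty\le k^2\varepsilon\|f\|_\infty.$$

Let $\pi$ subtract from a function on $U$ its mean. The boundary of any weighting of $E$ has equal sums on the parts, so $\pi$ maps it into $F$. If $4k^2\varepsilon\le1$, then $\|\pi\Phi f-f\|_\infty\le\frac12\|f\|_\infty$ for $f\in F$. Thus $\pi\Phi$ is invertible on $F$, and its inverse has operator norm at most $2$.

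The function $D=n^{1-d}\partial E$ takes values in $[1-k\varepsilon,1]$ on $U$. So there is an $f\in F$ with $\pi\Phi f=-\pi D$ and $\|f\|_\infty\le2k\varepsilon$. The weights $1+\omega_f$ are all $1+O(\varepsilon)$, and they give every vertex of $U$ the same degree $(1+O(\varepsilon))n^{d-1}$. For small $\varepsilon$, we can rescale them to weights in $[0,1]$ with common degree $n^{d-1}/2$.

Keep each edge independently with probability equal to its weight. By Hoeffding's inequality, in some outcome all degrees are within $n^{d-4/3}$ of $n^{d-1}/2$. Apply Theorem 4.3 with $\Delta=n^{d-1}/2+n^{d-4/3}$ and $\delta=1/d$. One of the matchings has at least
$$\frac{u(\Delta-2n^{d-4/3})}{(1+\Delta^{-c'})\Delta}\ge u-\frac{n^{1-c}}k$$
edges, provided that $c>0$ is small enough. ∎

### 4.2. Small boundaries

Identify the integer functions on each part with $\mathbb Z[\mathbb Z/n\mathbb Z]=\mathbb Z[T]/(T^n-1)$, and let $I=(T-1)$ be the augmentation ideal. Multiplication by $T-1$ is injective on $I$. Hence, for $j\ge1$, we have $I^j/I^{j+1}\cong I/I^2\cong\mathbb Z/n\mathbb Z$, with generator $(T-1)^j$.

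Write $[t_1,\dots,t_j]=\prod_i(T^{t_i}-1)$. A *$j$-cube* is an element $\pm T^a[t_1,\dots,t_j]$. The $j$-cubes span $I^j$.

Every $(k-1)$-cube, placed in a single part, is the boundary of a chain of norm at most $2^{k-1}$. Indeed, for the $i$th part we take $\pm X^x\prod_{j\ne i}(X^{z_j}-1)$ with $v_j\cdot z_j=0$. By (2.1), the values $v_i\cdot x$ and $v_i\cdot z_j$ can be prescribed freely.

**Lemma 4.4.** *(a) Let $s\le d$, and let $J$ be the augmentation ideal of $\mathbb Z[(\mathbb Z/n\mathbb Z)^s]$. Every element of $J$ is congruent modulo $J^{k-1}$ to an element of norm $O(1)$.*

*(b) Every boundary of norm $m\geq1$ is the boundary of a chain of norm $O(m(\log n)^{k-2})$.*

*Proof.* (a) The group $J^j/J^{j+1}$ is generated by the $s^j$ products $\prod_{i=1}^j(X^{\mathbf e_{a_i}}-1)$. Since $c(X^{\mathbf e}-1)\equiv X^{c\mathbf e}-1\pmod{J^2}$, any multiple of one of these products is congruent modulo $J^{j+1}$ to an element of norm at most $2^j$. So we can move any element of $J^j$ into $J^{j+1}$ by subtracting an element of bounded norm. Do this for $j=1,\dots,k-2$.

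(b) We first claim the following for $1\le j\le k-2$: if $f\in I^{j+1}$ is a sum of $m'$ $j$-cubes, then it is a sum of $O(m'\log n)$ $(j+1)$-cubes.

Write $\sim$ for equality up to adding $(j+1)$-cubes, and call the number of cubes added the *cost*. At cost one, we have
$$T^a[t_1,\dots,t_j]\sim[t_1,\dots,t_j],\qquad[t+t',\dots]\sim[t,\dots]+[t',\dots].$$
Let $0\le b<n$, and write $b=2b'+\epsilon$ with $\epsilon\in\{0,1\}$. Then, at bounded cost,
$$[a,b,\dots]\sim[2a,b',\dots]+[\epsilon a,1,\dots].$$
Induction on the number of binary digits of $b$ gives $[a,b,\dots]\sim[ab,1,\dots]$ at cost $O(\log n)$. It follows that $f\sim[t,1,\dots,1]$ for some $t$, at cost $O(m'\log n)$. Modulo $I^{j+1}$, the right side is $t(T-1)^j$. Since $f\in I^{j+1}$, we get $t\equiv0\pmod n$, and so $[t,1,\dots,1]=0$. This proves the claim.

An element of $I$ of norm $m'$ is a sum of at most $m'$ $1$-cubes. By the claim, an element of $I^{k-1}$ of norm $m'$ is therefore a sum of $O(m'(\log n)^{k-2})$ $(k-1)$-cubes.

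Now let $\partial g$ have norm $m$. The coefficient sum of $g$ is at most $m$ in absolute value. By (a) with $s=d$, there is a chain $g'$ of norm $O(m)$ with $g-g'\in J^{k-1}$. Each $\partial_i(g-g')$ lies in $I^{k-1}$ and has norm $O(m)$. Write it as a sum of $(k-1)$-cubes as above, and add the corresponding chains to $g'$. ∎

Next we find one small collection of signed edges that serves for all subsets of $R$ at once.

**Lemma 4.5.** *For every vertex set $R$, there is a multiset $\mathcal Q$ of $O(|R|(\log n)^k)$ signed edges with the following property. Whenever $L\subset R$ and $\mathbf 1_L$ is a boundary, some submultiset of $\mathcal Q$ has boundary $\mathbf 1_L$.*

*Proof.* Let $\Gamma$ be the group of integer functions with sum zero on each part, taken modulo those which are boundaries. It is a quotient of $(I/I^{k-1})^k$. Hence $|\Gamma|\le n^{k^2}$, and by Lemma 4.4(a) every element of $\Gamma$ has a representative of norm $O(1)$.

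Write $\Gamma$ as a direct sum of cyclic groups, with generators $\gamma_s$ of orders $n_s\ge2$. Let $n_s=\sum_{t=0}^{b_s}\nu_{s,t}2^t$ be the binary expansion, where $b_s=\lfloor\log_2n_s\rfloor$. For $0\le t\le b_s$, choose a representative $w_{s,t}$ of $2^t\gamma_s$ of norm $O(1)$. There are $O(\log n)$ pairs $(s,t)$.

For $a\in R$, let $o(a)$ be the zero vertex in the part containing $a$. The function $a-o(a)$ has the same class as some sum $w(a)$ of the $w_{s,t}$ in which each pair $(s,t)$ is used at most once. The following functions are thus boundaries of norm $O(\log n)$:
$$\text{(i) }\ a-o(a)-w(a);\qquad\text{(ii) }\ \sum_t\nu_{s,t}w_{s,t};\qquad\text{(iii) }\ 2w_{s,t}-w_{s,t+1}\quad(t<b_s).$$
For each of them, choose a chain by Lemma 4.4(b). Let $\mathcal Q$ consist of the signed edges of

- one copy of each chain of type (i),
- $2|R|$ copies of each chain of type (ii) or (iii), and $2|R|$ copies of its negative, and
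- $|R|$ positive copies of the edge $0$.

This multiset has the stated size.

Suppose that $\mathbf 1_L$ is a boundary. Then $L$ meets all parts equally, so $\sum_{a\in L}o(a)$ is the boundary of at most $|R|$ copies of the edge $0$. Use these copies and the chains of type (i) for $a\in L$. It remains to produce the boundary
$$\sum_{a\in L}w(a)=\sum_{s,t}y_{s,t}w_{s,t},\qquad0\le y_{s,t}\le|R|.$$
Its class vanishes, so $\sum_t2^ty_{s,t}=c_sn_s$ for some integers $0\le c_s\le2|R|$. Use $c_s$ copies of the chain of type (ii) with index $s$.

This leaves coefficients $y'_{s,t}=y_{s,t}-c_s\nu_{s,t}$, which satisfy $|y'_{s,t}|\le2|R|$ and $\sum_t2^ty'_{s,t}=0$. Consequently the numbers $c_{s,t}=2^{-t-1}\sum_{t'\le t}2^{t'}y'_{s,t'}$ are integers of absolute value at most $2|R|$, and
$$\sum_ty'_{s,t}w_{s,t}=\sum_{t<b_s}c_{s,t}(2w_{s,t}-w_{s,t+1}).$$
The chains of type (iii) supply the right side. ∎

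### 4.3. Building the absorber

To apply Lemma 3.2, we must assign partners before knowing $L$. For this we use the Beneš network [2]. For each power of two $D\ge2$, this is an acyclic digraph with $O(D\log D)$ nodes and all indegrees and outdegrees at most $2$. It has $D$ sources and $D$ other nodes as sinks. Any set of sources can be joined to any equally large set of sinks by node-disjoint directed paths.

**Lemma 4.6.** *A nonempty multiset $\mathcal Q$ of signed edges, viewed as a set of tokens, extends to a scheme with $O(|\mathcal Q|\log(2|\mathcal Q|))$ tokens such that*

*(a) each positive token equals $\mu_i(\alpha)$ for at most $2k$ pairs $(\alpha,i)$, and*

*(b) for each $S_0\subset\mathcal Q$ with $\partial g_{S_0}\ge0$, there is a closed set $S$ with $g_S=g_{S_0}$.*

*Proof.* Consider a vertex $a$, in the $i$th part, which lies on some edge of $\mathcal Q$. Take the smallest Beneš network with at least as many sources as there are tokens of $\mathcal Q$ through $a$. Identify the positive tokens through $a$ with distinct sources, and delete the other sources. Assign the negative tokens through $a$ to distinct sinks.

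Fix an edge $x_a$ through $a$. Make each node other than a source a new positive token with edge $x_a$, and make each arc a new negative token with edge $x_a$. For an arc, let $\mu_i$ be its tail, and let $\mu_j$ be its head for every $j\ne i$. For a negative token of $\mathcal Q$ through $a$, let $\mu_i$ be its sink. Doing this at every such vertex $a$ gives a scheme of the stated size which satisfies (a).

Now let $\partial g_{S_0}\ge0$. At each vertex $a$, the set $S_0$ has at least as many positive tokens as negative ones. Choose disjoint paths from some of these positive tokens to the sinks of all these negative tokens. Add to $S_0$ all arcs and nodes on the paths. The resulting set $S$ is closed, since the paths are disjoint. Each path adds equally many positive and negative copies of $x_a$, so $g_S=g_{S_0}$. ∎

*Proof of Lemma 4.2.* Apply Lemma 4.5 and then Lemma 4.6. Let $N$ be the multiset of edges of the negative terms of the resulting scheme, so that $|N|=O(|R|(\log n)^{k+1})$. By Lemma 4.6(a), each parameter occurs in $O(1)$ terms.

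We choose the parameters so that $N$ is a matching avoiding $R$. For each $j$, this imposes two kinds of condition.

- The $j$th vertex of a negative term is not in $R$. This depends only on the parameters in its $j$-support.
- The $j$th vertices of two negative terms differ. This depends only on the parameters in the symmetric difference of their $j$-supports.

By Lemma 3.2(b), each of these sets of parameters is nonempty. Order the parameters arbitrarily, and charge each condition to the last parameter in its set.

Suppose that all parameters before $t$ have been fixed, and choose $t$ uniformly from its kernel. If the last index of $t$ is not $j$, then $v_j\cdot t$ is uniform by (2.1). So a condition charged to $t$ fails with probability at most $|R|/n$ if it is of the first kind, and with probability $1/n$ if it is of the second. There are $O(1)$ conditions of the first kind and $O(|N|)$ of the second charged to $t$. The total failure probability is $O((|R|+|N|)/n)<1$, so a suitable value of $t$ exists.

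Finally, let $L\subset R$ be such that $\mathbf 1_L$ is a boundary. By Lemmas 4.5 and 4.6(b), some closed set $S$ has $\partial g_S=\mathbf 1_L$. Lemma 3.2(a) gives a nonnegative chain with boundary $\partial N+\mathbf 1_L$. This boundary takes only the values $0$ and $1$, so the chain is the required matching. ∎

## 5. Cyclotomy

We now turn to line queens. Call a positive integer *rough* if it has no prime factor below $2^d$. The two main lemmas construct a signed placement and then remove its signs.

**Lemma 5.1.** *Let $q>1$ have all of its prime factors below $2^d$, and let $r=r(q)$. There are positive integers $\Delta$ and $K$ with the following property. For every rough $m$, there are a $\Delta$-regular $k$-graph $\mathcal G$ on the vertex set of $\mathcal L_{qm}$, made of copies of edges of $\mathcal L_{qm}$, and a chain $g$ on $\mathcal G$ such that*
$$\|g\|_\infty\le K,\qquad\partial g\ge\mathbf 1,\qquad\|\partial g-\mathbf 1\|_1\le Km^{d-r}.$$

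**Lemma 5.2.** *Given $k$, $\Delta$, and $K$, there is an $h$ such that the following holds for all large primes $P\equiv1\pmod h$. Let $\ell_1,\dots,\ell_k$ be pairwise linearly independent linear forms on $\mathbb F_P^2$. Let $g$ be a chain on a $\Delta$-regular $k$-graph $\mathcal G$, with $\|g\|_\infty\le K$ and $\partial g\ge0$. Then some nonnegative chain $\tilde g$ on $\mathcal G[\mathbb F_P^2]$ satisfies, for every vertex $w$ of $\mathcal G$,*
$$\partial\tilde g(w,0)=\partial g(w),\qquad\partial\tilde g(w,a)=1\quad(a\ne0).$$

Note that neither $h$ nor the lower bound on $P$ depends on the size of $\mathcal G$.

*Proof of Theorem 1.5 assuming Lemmas 5.1 and 5.2.* The lower bound is Proposition 1.3. For the upper bound, fix $q$ as in Lemma 5.1, and take $\Delta$, $K$, and $h$ from the two lemmas. Let $\mathcal P_q$ be the set of primes $P>\max(2^d,k^2)$ to which Lemma 5.2 applies. We first treat $n=qmP$, where $P\in\mathcal P_q$ and $m$ is rough and coprime to $P$. Here $r(n)=r(q)=r$.

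Choose a linear map $\pi\colon\mathbb F_P^d\to\mathbb F_P^2$ for which the vectors $\pi(v_i)$ are pairwise independent. This is possible because $\prod_{i<j}\det(\pi v_i,\pi v_j)$ is a nonzero polynomial of degree less than $P$ in the entries of $\pi$. Let $\ell_i$ be a linear form whose kernel is spanned by $\pi(v_i)$.

Take $g$ and $\tilde g$ from the two lemmas, and merge repeated edges by adding their coefficients. Identify the board with $(\mathbb Z/qm\mathbb Z)^d\times\mathbb F_P^d$, and place $\tilde g(x,\pi z)$ queens on the cell $(x,z)$.

A line in direction $v_i$ is the product of a line $w$ in the first factor and a line $z+\mathbb F_Pv_i$ in the second. The map $\pi$ sends the latter bijectively onto a fiber of $\ell_i$. So the product line holds exactly $\partial\tilde g(w,\ell_i(\pi z))\ge1$ queens. In particular, we have placed at least $n^{d-1}$ queens.

Exactly $P^{d-2}$ lines $z+\mathbb F_Pv_i$ satisfy $\ell_i(\pi z)=0$. Hence the number of surplus queens, summed over all lines, is at most $P^{d-2}Km^{d-r}$. Removing a queen from an overfull line lowers this sum. Therefore
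$$n^{d-1}-Q_d(n)\le P^{d-2}Km^{d-r}\le P^{d-2}Kn^{d-r}.\tag{5.1}$$

It remains to show that finitely many pairs $(q,P)$ cover most $n$. Let $q(n)$ be the largest divisor of $n$ composed of primes below $2^d$. The sum of $1/q$ over all integers composed of these primes converges. So, for some $q_0$, the integers with $q(n)>q_0$ have upper density at most $\varepsilon/2$.

For each possible value $1<q\le q_0$ of $q(n)$, Dirichlet's theorem gives $\sum_{P\in\mathcal P_q}1/P=\infty$. Choose a finite set $\mathcal P_q'\subset\mathcal P_q$ with
$$\prod_{P\in\mathcal P'_q}\Big(1-\frac1P+\frac1{P^2}\Big)<\frac{\varepsilon}{2q_0}.$$
This product is the density of the integers which no $P\in\mathcal P'_q$ divides exactly once. Thus, outside a set of upper density at most $\varepsilon$, every $n$ with $r(n)\le d$ satisfies (5.1) for one of finitely many pairs $(q,P)$. ∎

### 5.1. A signed placement with few faults

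Let $\xi=(1,2,\dots,2^{d-1})$. For rough $m$, each $\xi\cdot v_i$ is a unit modulo $m$. Hence
$$\Pi=\{y\in(\mathbb Z/m\mathbb Z)^d:\xi\cdot y=0\}$$
meets every line exactly once. This is the placement of [9, Corollary 8.2] and [17], which extends one of Klarner [11].

Above each point of $\Pi$ sits a copy of the board $(\mathbb Z/q\mathbb Z)^d$, which has no perfect placement. We show that the faults of almost all these copies can be made to cancel.

*Proof of Lemma 5.1.* In this proof, "bounded" and $O(\cdot)$ allow dependence on $d$ and $q$, but not on $m$. Identify the board with $(\mathbb Z/q\mathbb Z)^d\times(\mathbb Z/m\mathbb Z)^d$, so that each line is a product of two lines. Let $\mathbb Z[\mathbb Z^d]$ act on chains and on vertex functions by translating the second coordinate. This action commutes with $\partial$, and $X^{v_i}$ fixes every line in direction $v_i$.

Let $B$ be the sum of the cells of $(\mathbb Z/q\mathbb Z)^d\times\{0\}$, and let $\gamma$ be the indicator of the set of lines meeting these cells. Then
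$$\partial B=q\gamma,\qquad\sum_{y\in\Pi}X^y\gamma=\mathbf 1.\tag{5.2}$$

*Step 1: local relations.* Let $W\subset\mathbb Q^d$ be spanned by some of the directions, with $s=\dim W\le r-1$. Choose $s$ coordinates onto which $W$ projects injectively. Let $\eta$ have entries $1,2,\dots,2^{s-1}$ in these coordinates and $0$ elsewhere. For $v_i\in W$ we have $0<|\eta\cdot v_i|<2^{r-1}$, so $\eta\cdot v_i$ is a unit modulo $q$.

Let $B_W$ be the sum of the cells $(x,0)$ with $\eta\cdot x=0$. Then $\partial B_W$ agrees with $\gamma$ in every direction lying in $W$. Setting $D_W=\prod_{v_i\notin W}(X^{v_i}-1)$, we obtain
$$\partial(D_WB_W)=D_W\gamma,$$
since both sides vanish in the other directions.

Let $\mathfrak a$ be the ideal of $\mathbb Z[\mathbb Z^d]$ generated by $q$ and all the $D_W$. Any fixed $f\in\mathfrak a$ can be expressed in these generators independently of $m$. This gives a chain $g_f$ with $\partial g_f=f\gamma$. It has bounded norm, and the second coordinates of its cells lie in the image of a fixed finite subset of $\mathbb Z^d$.

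*Step 2: relations parallel to $\Pi$.* Let $\Lambda=\{y\in\mathbb Z^d:\xi\cdot y=0\}$, so that $\Pi=\Lambda/m\Lambda$. For each set $S$ of $r$ linearly independent directions, the lattice $\Lambda_S=\Lambda\cap\mathbb ZS$ has rank $r-1$. Fix a basis of each $\Lambda_S$. For each way $\lambda=(\lambda_S)_S$ of choosing one vector from each basis, put
$$F_\lambda=\prod_S(X^{\lambda_S}-1).$$

We claim that $F_\lambda$ lies in every prime ideal $\mathfrak p\supset\mathfrak a$. Let $W$ be the span of the directions $v_i$ with $X^{v_i}-1\in\mathfrak p$. If $\dim W\le r-1$, then $D_W\in\mathfrak p$. One of its factors then lies in $\mathfrak p$, contrary to the definition of $W$. So these directions include some set $S$ as above, and $X^{\lambda_S}-1\in\mathfrak p$. This proves the claim.

It follows that there is an exponent $b\ge1$, independent of $m$, with $F_\lambda^b\in\mathfrak a$ for all $\lambda$. Let $g_\lambda$ be the chain given by Step 1 for $F_\lambda^b$.

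*Step 3: counting the faults.* Let $M$ be the quotient of $\mathbb Z[\Pi]$ by the ideal generated by $q$ and all the $F_\lambda^b$. Let $p$ be a prime dividing $q$. Since $p\nmid m$, the algebra $\mathbb F_p[\Pi]$ is semisimple. So the dimension of $M/pM$ equals the number of characters $\Pi\to\overline{\mathbb F}_p^\times$ at which every $F_\lambda$ vanishes.

Such a character is trivial on some $\Lambda_S$, since otherwise we could choose every $\lambda_S$ outside its kernel. Each $\Lambda/\Lambda_S$ is a fixed finitely generated group of rank $d-r$. Therefore
$$\dim M/pM\le\sum_S|\Lambda/(\Lambda_S+m\Lambda)|=O(m^{d-r}).$$
Hence there is a set $\Sigma\subset\Pi$ of size $O(m^{d-r})$ whose monomials span $M/pM$ for every prime $p\mid q$. Since $qM=0$, these monomials generate $M$ as a group.

We can thus write, in $\mathbb Z[\Pi]$,
$$\sum_{y\in\Pi}X^y=\sigma+\sum_\lambda c_\lambda F_\lambda^b+qc_0,\tag{5.3}$$
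with $\sigma$ supported on $\Sigma$. By changing $c_0$, we may assume that all coefficients of $\sigma$ and of the $c_\lambda$ lie in $[0,q)$. Then (5.3) shows that the coefficients of $c_0$ are bounded too. Define
$$g=\sum_\lambda c_\lambda g_\lambda+(c_0+\sigma)B.$$
This chain has bounded coefficients. By (5.2) and (5.3),
$$\partial g=\mathbf 1+(q-1)\sigma\gamma,$$
and the last summand is nonnegative and has norm $O(m^{d-r})$.

Finally, translation by $\Pi$ preserves $\xi\cdot y$. So there is a fixed finite set $Y\subset\mathbb Z$ such that each cell $(x,y)$ in the support of $g$ has $\xi\cdot y\equiv a\pmod m$ for some $a\in Y$. Let $\mathcal G$ contain, for each $a\in Y$, one copy of every cell with $\xi\cdot y\equiv a\pmod m$. For each $a$, every line contains exactly $q$ such cells. Thus $\mathcal G$ is regular of degree $\Delta=q|Y|$, and we may regard $g$ as a chain on $\mathcal G$. ∎

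### 5.2. Removing the signs

For a prime $P\equiv1\pmod h$, a *class* is one of the $h$ cosets of the subgroup of $h$th powers in $\mathbb F_P^\times$. We use the following consequence of Weil's bound.

**Theorem 5.3** ([4, Theorem 2.2]). *Fix $k$ and $h$, and let $P\equiv1\pmod h$ be a sufficiently large prime. For any distinct $c_1,\dots,c_k\in\mathbb F_P$ and any classes $C_1,\dots,C_k$, some $x\in\mathbb F_P$ satisfies $x-c_i\in C_i$ for all $i$.*

It follows that, for forms $\ell_i$ as in Lemma 5.2, the classes of $\ell_1(z),\dots,\ell_k(z)$ can be prescribed freely. To see this, choose a basis $z_0,z_1$ of $\mathbb F_P^2$ with every $\ell_i(z_1)\ne0$. Then $\ell_i(z_0+xz_1)=\ell_i(z_1)(x-c_i)$, and the $c_i$ are distinct.

*Proof of Lemma 5.2.* For each edge $e$ of $\mathcal G$, create $|g(e)|$ tokens with edge $(e,0)$ and with the sign of $g(e)$. Since $\partial g\ge0$, we can choose the maps $\mu_i$ to be injective. The set $S$ of all tokens is then closed.

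At most $K'=K(k+1)2^k$ terms lie above any one edge of $\mathcal G$. Each parameter occurs in at most $(k+1)2^k$ terms, and each term involves at most $k$ parameters.

Choose the parameters independently and uniformly. Each is a random scalar multiple of a fixed vector spanning its kernel. For a term with edge $(e,z)$, call $\ell_j(z)$ its *$j$th label*. This label is a linear form in the random scalars, and its nonzero coefficients correspond exactly to the $j$-support. By Lemma 3.2(b), the $j$th labels of the negative terms are uniform and pairwise independent.

Consider the following bad events, for each $j$.

- A negative term has $j$th label zero.
- Two negative terms, whose edges in $\mathcal G$ have the same $j$th vertex, have $j$th labels in the same class.

Each has probability at most $1/h$. Each shares parameters with at most $D$ others, where $D$ depends only on $k$, $\Delta$, and $K$. Take $h=\Delta u$, where $u\ge\max(K',3(D+1))$. By the Lovász local lemma, some choice of parameters avoids all bad events. Fix such a choice, and let $N$ be as in Lemma 3.2.

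Give each edge of $\mathcal G$ exactly $u$ slots, and put the negative terms above it into distinct slots. The edges through a vertex $w$, in the $j$th part, have $\Delta u=h$ slots in total. Assign the $h$ classes bijectively to these slots, giving each occupied slot the class of its $j$th label. This is possible because no bad event occurs.

Each empty slot on an edge $e$ has now been assigned a class at each of the $k$ vertices of $e$. By Theorem 5.3, we can fill it with an edge $(e,z)$ whose labels lie in these classes.

Let $F$ be the sum of the edges $(e,cz)$, where $(e,z)$ runs over the contents of all slots and $c$ runs over the $h$th powers in $\mathbb F_P^\times$. Then $F$ covers every vertex $(w,a)$ with $a\ne0$ exactly once, and it covers no vertex $(w,0)$. Taking $c=1$ shows that $F-N\ge0$. By Lemma 3.2(a), some nonnegative chain $N'$ has boundary $\partial N+\partial g_S$. The chain $\tilde g=F-N+N'$ has the required properties. ∎

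## 6. Conclusion and open questions

Theorem 1.4 leaves finitely many boards undecided in each dimension, and the threshold from our proof is very large.

**Question 6.1.** What is the least multiple $n$ of $7$ with $H_3(n)=n$? In particular, is $H_3(49)=49$?

For line queens, our argument needs $n$ to have a prime factor in a suitable arithmetic progression. It gives nothing when $n$ is a power of $5$, for example.

**Question 6.2.** Is $n^{d-1}-Q_d(n)=O_d(n^{d-r(n)})$ for every $n$ with $r(n)\le d$?

By [17], the answer is affirmative when $r(n)=2$. The first open case is $d=3$ with $\gcd(n,6)=1$, where one might also hope for the exact value of $Q_3(n)$ for large $n$.
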